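\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hxi}{\widehat{\xi}}
\newcommand{\ha}{\widehat{a}}
\setlist[enumerate]{label=\textup{(\roman*)},topsep=3pt,itemsep=2pt,parsep=2pt}
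\numberwithin{equation}{section}

\begin{document}

\title{Continuous Martingales That Cannot Be Mimicked by Continuous Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a bounded continuous martingale in the plane such that every right-continuous Markov process with the same one-dimensional marginals has discontinuous paths with probability one. The Markov property refers to the natural filtration, and the mimicking process need not be a martingale. Thus, the version of Kellerer's theorem for continuous paths fails in every dimension $d\geq2$, whereas it holds on the line. The increments of the martingale satisfy the moment bounds of Brownian motion up to a factor which diverges arbitrarily slowly.
\end{abstract}

\section{Introduction}\label{se:intro}

We ask whether a continuous martingale can be replaced by a continuous Markov process without changing its one-dimensional marginals. Let $X=(X_t)_{t\in[0,1]}$ be a martingale in $\R^d$, and say that a process $Y$ mimics $X$ if $Y_t$ and $X_t$ have the same law for each $t$. For $d=1$, Kellerer's theorem \cite{Kellerer.72} yields a mimicking Markov martingale. Lowther \cite{Lowther.08,Lowther.09} singled out a canonical, strongly Markovian choice for weakly continuous marginals and showed that its paths are continuous when the marginals have connected supports; see also the survey \cite{BPS.22}. In any dimension, the results of Gy\"ongy \cite{Gyongy.86} and Brunick and Shreve \cite{BrunickShreve.13} apply when $X$ is an It\^o process with integrable coefficients. They provide a mimicking solution of an equation $dY_t=\sigma(t,Y_t)\,dB_t$, which is a continuous Markov process if the equation is well posed.

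Such results are the reason why local volatility models \cite{Dupire.94} can reproduce the European option prices of models with memory. They suggest that \emph{memory is never needed to explain the marginals of a continuous martingale}. Indeed, one can erase the memory of $X$ at finitely many times, by making the past and the future conditionally independent given the present. This operation preserves the marginals, the martingale property and the continuity of the paths. The problem is whether the memory can be removed at all times simultaneously.

The existence of Markov processes with given marginals has been studied from several directions; see, e.g., \cite{ABG.24,BoubelJuillet.22} and, for measures on continuous paths, \cite{Pitcho.26}. For martingales in dimension $d\geq2$, Hirsch and Roynette \cite{HirschRoynette.13} extended Kellerer's theorem without the Markov property, and Juillet \cite{Juillet.16} showed that the Lipschitz kernels on which the one-dimensional proofs rely need not exist. The closest work is that of Pammer, Robinson and Schachermayer \cite{PRS.22}. They obtain a mimicking Markov diffusion after a Gaussian regularization of the marginals, and they give counterexamples in $\R^4$ for unregularized or partially regularized marginals. In particular, \cite[Proposition~4.2]{PRS.22} excludes continuous mimicking processes which are Markov for their \emph{right-continuous} filtration. The obstruction is a failure of Blumenthal's zero--one law at the initial time, and that argument gives no information about the Markov property in the natural filtration.

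Our main result (Theorem~\ref{th:main}) answers the question in the negative for this weakest form of the Markov property. There is a bounded continuous martingale in $\R^2$ such that almost every path of every right-continuous mimicking Markov process is discontinuous. The dimension is optimal, and so is the regularity of the example, in the sense that any stronger moment bound of the same type would make it an It\^o process. We also show that the obstruction of \cite{PRS.22} for right-continuous filtrations occurs already in the plane (Theorem~\ref{th:germ}). Our results do not address the existence of mimicking martingales with jumps which are Markov in their natural filtration.

The construction is based on the difference between ballistic and diffusive motion. We use a sequence of ``wheels,'' each turning in small steps in a random but fixed direction. Half of the positions of a wheel are called open. A real martingale $M$ carries a positive amount of mass across the origin, but, up to a small error, it can cross only when all wheels are open. As the wheels turn faster and faster, this happens on an uncountable set of times. The marginals reveal the positions of the wheels but, while $M$ is near the origin, not their directions. For a Markov process, the wheels therefore perform random walks. These hardly move, so that some wheel stays closed and the mass has to cross by jumping. To fit this system into the plane, we store the wheels in countably many real martingales of which only one moves at a time, and apply a generic linear map.

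Section~\ref{se:main} contains the precise statements, and Section~\ref{se:aux} three elementary lemmas. The wheels and the martingale $M$ are constructed in Section~\ref{se:gate} and encoded as a planar martingale in Section~\ref{se:planar}. In Section~\ref{se:markov}, we analyze an arbitrary mimicking Markov process and complete the proof of the main result. The final Section~\ref{se:complements} treats right-continuous filtrations and the real line.

\section{Main Results}\label{se:main}

\subsection{Terminology}

For a process $Y=(Y_t)_{t\in[0,1]}$ in $\R^d$, we write $\cF_t=\sigma(Y_s,\,s\leq t)$ for its natural filtration and $\cF_{t+}=\cap_{u>t}\cF_u$. Different processes may live on different probability spaces; all probabilities are denoted by $P$, and $\|\cdot\|_p$ is the norm of $L^p(P)$.

\begin{definition}
The process $Y$ \emph{mimics} $X$ if $Y_t$ and $X_t$ have the same law for all $t\in[0,1]$. It is \emph{Markov} if $\cF_t$ and $\sigma(Y_u,\,u\geq t)$ are conditionally independent given $Y_t$ for all $t<1$, and \emph{$\F_+$-Markov} if the same holds with $\cF_{t+}$ in place of $\cF_t$.
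\end{definition}

If $Y$ has right-continuous paths and $I\subseteq[0,1]$ is a compact interval, the event that $Y$ is continuous on $I$ belongs to $\sigma(Y_t,\,t\in I)$. Indeed, it can be expressed as uniform continuity on a countable dense subset containing the endpoints.

\subsection{Statement of the Results}

\begin{theorem}\label{th:main}
Let $\varphi:(0,1]\to[1,\infty)$ be nonincreasing with $\varphi(0+)=\infty$. There exists a bounded continuous martingale $X=(X_t)_{t\in[0,1]}$ in $\R^2$ with the following properties.
\begin{enumerate}
\item If $Y$ is a right-continuous Markov process which mimics $X$, then almost every path of $Y$ is discontinuous.
\item There are constants $C$ and $C_p$, $2\leq p<\infty$, such that for $0\leq t<t+h\leq1$,
\begin{equation}\label{eq:moments}
  \|X_{t+h}-X_t\|_2\leq C\sqrt{h},\qquad \|X_{t+h}-X_t\|_p\leq C_p\sqrt{h\varphi(h)}.
\end{equation}
\end{enumerate}
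\end{theorem}

The martingale is constructed in Sections~\ref{se:gate} and~\ref{se:planar}, and (i) is proved in Section~\ref{se:markov}. Taking $\varphi(h)=1+|\log h|$, we obtain an example whose paths are H\"older continuous of every order less than $1/2$.

\begin{remark}
Suppose that a continuous martingale satisfies the second bound in~\eqref{eq:moments} with a bounded function $\varphi$, for some $p>2$. By the Burkholder--Davis--Gundy inequalities, the dyadic difference quotients of its quadratic variation are bounded in $L^{p/2}(P\otimes dt)$. Hence the quadratic variation is absolutely continuous, and we are in the setting of \cite{BrunickShreve.13}.
\end{remark}

For the right-continuous filtration, one can also exclude martingales with jumps. In dimension four, this was shown in \cite[Theorem~1.4]{PRS.22}.

\begin{theorem}\label{th:germ}
There exists a bounded continuous martingale in $\R^2$, with absolutely continuous quadratic variation, which is not mimicked by any $\F_+$-Markov martingale.
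\end{theorem}

That the dimension in Theorem~\ref{th:main} cannot be lowered is a short consequence of Lowther's work \cite{Lowther.08}.

\begin{proposition}\label{pr:line}
Every real-valued continuous martingale is mimicked by a continuous strong Markov martingale.
\end{proposition}

The last two results are proved in Section~\ref{se:complements}. Viewing $\R^2$ as a subspace of $\R^d$, we arrive at the following dichotomy.

\begin{corollary}
Every continuous martingale in $\R^d$ is mimicked by a continuous Markov process if and only if $d=1$.
\end{corollary}

\section{Auxiliary Results}\label{se:aux}

The first lemma, a standard use of Skorohod's embedding, turns a martingale transition into a continuous motion.

\begin{lemma}\label{le:move}
Let $\eta$ be a centered law on $[-\rho,\rho]$ and let $a<b$. There exists a continuous martingale $(N_t)_{t\in[a,b]}$ with $N_a=0$ and $N_b\sim\eta$ which stays in the convex hull of the support of $\eta$ and satisfies
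\[
  d\langle N\rangle_t=\gamma_t\,dt,\qquad \|\gamma_t\|_q\leq c_q\,\rho^2/(b-a),\quad 1\leq q<\infty,
\]
where $c_q$ depends only on $q$. The law of $N$ depends measurably on $\eta$.
\end{lemma}

\begin{proof}
By scaling, let $\rho=1$ and $[a,b]=[0,1]$. Skorohod's explicit construction gives $B_\tau\sim\eta$, where $\tau$ is the exit time of a Brownian motion $B$ from an independent random interval with endpoints in the support of $\eta$. Set $N_t=B_{\tau\wedge (t/(1-t))}$. Then $\gamma_t=(1-t)^{-2}\1_{\{t/(1-t)<\tau\}}\leq(1+\tau)^2$, and $\tau$ is bounded by the exit time from $(-1,1)$, which has all moments.
\end{proof}

We shall say that a process \emph{performs} a given mean-preserving transition during an interval if it moves as in Lemma~\ref{le:move}, using new independent randomness.

Next, let $r_1>r_2>\cdots$ be negative integer powers of $3$ and define
\[
  \Lambda_n=r_n(2\Z+1),\qquad \lambda_n=2r_n\sum_{x\in\Lambda_n}\delta_x,\qquad n\in\N=\{1,2,\dots\}.
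\]
These sets increase with $n$; they contain $\pm1$ but not $0$. We also set $\Lambda_\infty=\R$ and let $\lambda_\infty$ be the Lebesgue measure. Since $|x|\geq r_n$ on $\Lambda_n$, we have
\begin{equation}\label{eq:latticeMass}
  \lambda_n((-\rho,\rho))\leq4\rho,\qquad \rho>0,\quad n\leq\infty.
\end{equation}
For $k\in\N$ and $k\leq n\leq\infty$, let $h_k(x)=(1-|x|/2r_k)^+$ and consider the kernels
\begin{align*}
  R_k(x,dy)&=(2r_k)^{-1}h_k(x-y)\,\lambda_k(dy),\qquad x\in\R,\\
  S_{k,n}(y,dx)&=(2r_k)^{-1}h_k(x-y)\,\lambda_n(dx),\qquad y\in\Lambda_k.
\end{align*}
The first one is the usual unbiased rounding to $\Lambda_k$, as used in dual quantization \cite{PagesWilbertz.12}. The second one, its adjoint, spreads a point of $\Lambda_k$ over $\Lambda_n$.

\begin{lemma}\label{le:kernels}
The kernels $R_k$ and $S_{k,n}$ are stochastic, preserve the mean and move each point by less than $2r_k$. If $\psi$ is an affine function, then $R_k$ maps the signed measure $\psi\lambda_n$ to $\psi\lambda_k$, and $S_{k,n}$ maps $\psi\lambda_k$ to $\psi\lambda_n$.
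\end{lemma}

\begin{proof}
All assertions follow from the identities
\[
  \int h_k(x-y)\psi(y)\,\lambda_k(dy)=2r_k\psi(x),\qquad \int h_k(x-y)\psi(x)\,\lambda_n(dx)=2r_k\psi(y)
\]
for $x\in\R$ and $y\in\Lambda_k$, respectively. The first one states that linear interpolation reproduces $\psi$. The second one holds because $\lambda_n$ is symmetric about $y$ and the trapezoidal rule with nodes $\Lambda_n$ is exact for $h_k(\cdot-y)$.
\end{proof}

The last lemma is a general position argument. It allows us to recover countably many coordinates from one point of the plane, provided that all but one of them lie in a finite set. We endow $[-5,5]^\N$ with the product topology.

\begin{lemma}\label{le:coding}
For $i\in\N$, let $\eps_i>0$, let $D_i\subseteq\Q\cap[-5,5]$ be finite and set
\[
  E_i=\big\{z\in[-5,5]^\N\,\big|\,z^j\in D_i\mbox{ for all }j\neq i\big\}.
\]
There exist $v_i\in\R^2$ with $0<|v_i|\leq\eps_i\wedge2^{-i}$ such that the continuous map $\Phi(z)=\sum_j z^jv_j$ has the following property for each $i$: if $z,\tilde z\in E_i$ and $\det(v_i,\Phi(z))=\det(v_i,\Phi(\tilde z))$, then $z^j=\tilde z^j$ for all $j\neq i$. In particular, $\Phi$ is injective on $E_i$.
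\end{lemma}

\begin{proof}
Let $\Delta_i$ be the set of sequences $\delta$ with $\delta^i=0$ and $\delta^j\in D_i-D_i$ for $j\neq i$. We choose the vectors recursively such that $v_1,\dots,v_m$ are linearly independent over $\Q$ and
\begin{equation}\label{eq:det}
  \det\Big(v_i,\sum_{j\leq m}\delta^jv_j\Big)\neq0\quad\mbox{if }i\leq m,\ \delta\in\Delta_i,\ (\delta^1,\dots,\delta^m)\neq0.
\end{equation}
The independence excludes countably many values of $v_m$, and \eqref{eq:det} consists of finitely many conditions. Those with $i<m$ and $\delta^m=0$ hold by induction. Each one with $i<m$ and $\delta^m\neq0$ excludes a line. So does each one with $i=m$, because $\sum_{j<m}\delta^jv_j\neq0$ by the independence. Thus, almost every choice of $v_m$ is admissible.

Let $b_m>0$ be a lower bound for the absolute values of the determinants in~\eqref{eq:det}. We may require that $|v_j|\leq\eps_j\wedge2^{-j}$ and $|v_j|\leq2^{-j}b_m/20$ for all $m<j$. If $0\neq\delta\in\Delta_i$, choose $m\geq i$ with $(\delta^1,\dots,\delta^m)\neq0$; then
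\[
  \Big|\det\Big(v_i,\sum_j\delta^jv_j\Big)\Big|\geq b_m-10\sum_{j>m}|v_j|>0.
\]
This is the first claim, and the injectivity follows as $v_i\neq0$.
\end{proof}

\section{The Wheels and the Martingale $M$}\label{se:gate}

In this section, we work on the time interval $[0,2]$. Let $\varphi$ be as in Theorem~\ref{th:main}. We may assume that $\varphi(h)\leq h^{-1/2}$ on $(0,1]$, and we set $\varphi=1$ on $(1,\infty)$. Starting with $T_0=1$, choose recursively integer powers $p_n$ and $L_n$ of $2$ such that
\begin{equation}\label{eq:parameters}
  p_n\leq\frac1{2T_{n-1}},\quad \varphi(p_n)\geq2^n,\quad p_nL_n\geq2^{n+8},\quad\mbox{and set}\quad T_n=\frac{L_n}{p_n}.
\end{equation}
The $n$-th wheel will have $L_n$ positions and make $T_n$ steps. Moreover, let $\ell_n=2^{-n}/T_n$ and $\eps=10^{-4}$, and choose the numbers $r_n$ of Section~\ref{se:aux} such that $r_n\leq\eps\ell_n$. Then
\begin{equation}\label{eq:small}
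  \sum_nT_n\ell_n=1,\qquad \sum_nT_nr_n\leq\eps.
\end{equation}

The sets $U_n=\{(2i-1)/2T_n\,|\,1\leq i\leq T_n\}$ are disjoint subsets of $(0,1)$. We blow up each $u\in U_n$ into the interval
\[
  G_u=[g(u),g(u)+\ell_n],\qquad g(u)=u+\sum_k\ell_k\,\#(U_k\cap[0,u)),
\]
called a \emph{pause of level $n$}. The pauses are disjoint subsets of $(0,2)$. Let $s(t)$ be the Lebesgue measure of the part of $[0,t]$ outside all pauses; then $s=u$ on $G_u$ and $s(2)=1$. Each pause $G$ is divided into five consecutive closed intervals $G^1,\dots,G^5$ of equal length. The midpoints of the pauses of level $n$ are denoted by $m_{n,1}<\dots<m_{n,T_n}$, and we set $m_{n,0}=0$, $m_{n,T_n+1}=2$.

Let $\Xi=(\theta_n,\sigma_n)_{n\in\N}$ consist of independent random variables, where $\theta_n$ is uniform on $\Z/L_n\Z$ and $\sigma_n$ is uniform on $\{-1,1\}$. The position of the $n$-th wheel is
\[
  \xi_n(t)=\theta_n+i\sigma_n,\quad\mbox{where $i\leq T_n$ is the largest index with }m_{n,i}\leq t.
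\]
Let $O_n=\{0,\dots,L_n/2-1\}$ be the set of open positions and $a_n(t)=\1_{O_n}(\xi_n(t))$. For fixed $t$, the variables $\xi_n(t)$ are independent and uniform, and the sequence $(\xi_n(t))_n$ is independent of $(\sigma_n)_n$. The clock
\[
  A^j_t=2^j\int_0^ta_1(v)\cdots a_j(v)\,ds(v)
\]
runs when the first $j$ wheels are open and there is no pause.

\begin{lemma}\label{le:clock}
We have $A^j_2=1$, $E[A^j_t]=s(t)$ and $A^j_{t+h}-A^j_t\leq3h\varphi(h)$.
\end{lemma}

\begin{proof}
The formula for the mean is clear. We can write $A^j_t=\alpha^j(s(t))$, where
\[
  \alpha^j(u)=2^j\int_0^u\prod_{n\leq j}\1_{O_n}\big(\theta_n+\sigma_n\lfloor T_nv+1/2\rfloor\big)\,dv,\qquad \alpha^0(u)=u.
\]
Between two consecutive multiples of $p_n$, the first $n-1$ factors are constant by~\eqref{eq:parameters}, while the $n$-th one has average $1/2$. Thus $\alpha^n=\alpha^{n-1}$ at the multiples of $p_n$. It follows that $\alpha^j=\alpha^n$ at the multiples of $p_{n+1}$ for all $j\geq n\geq0$; in particular, $\alpha^j(1)=1$. Given $h>0$, let $n\geq0$ be minimal with $p_{n+1}\leq h$; then $2^n\leq\varphi(h)$. As $s$ is $1$-Lipschitz and $\alpha^0,\dots,\alpha^n$ are $2^n$-Lipschitz, we obtain $A^j_{t+h}-A^j_t\leq2^n(h+2p_{n+1})\leq3h\varphi(h)$ for all $j$.
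\end{proof}

The next martingale is continuous and yet lies in a countable set at almost all times outside the pauses, like the Feller--McKean diffusion \cite{FellerMcKean.56}. A division into moving and resting particles is also used, for another purpose, in \cite{BLPS.24}.

\begin{proposition}\label{pr:M}
There exists a continuous process $(M_t)_{t\in[0,2]}$, defined jointly with $\Xi$, such that the following hold.
\begin{enumerate}
\item $M$ is a martingale in the filtration $\sigma(\Xi,M_v,\,v\leq t)$, is bounded by $9/2$ and satisfies the bounds~\eqref{eq:moments}.
\item Let $G$ be a pause of level $k$. Then $M$ is constant on $G^3$ with values in $\Lambda_k$. For $t\in G^3$ and $|x|\leq1$, the probability $P[M_t=x\,|\,\Xi]$ is a function of $\xi_1(t),\dots,\xi_{k-1}(t)$.
\item Let $n\in\N$ and $t\in[0,2]$. Almost surely on $\{a_n(t)=0\}$,
\begin{enumerate}[label=\textup{(\alph*)}]
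\item $M_t\in\Lambda_n$ if $t$ is not in a pause of level $k\leq n$,
\item $M_t\in\Lambda_n\cup[-5r_k,5r_k]$ if $t\in G^1\cup G^4$ for a pause $G$ of level $k<n$,
\item $|M_t|\geq r_n$ if $t\in G^2\cup G^3\cup G^5$ for a pause $G$ of level $k<n$.
\end{enumerate}
\item If $t$ is the left endpoint of $G^1$ or $G^4$ for a pause $G$ of level $k$, then $P[|M_t|<6r_k]\leq8r_k$.
\item $P[M_2>0]-P[M_0>0]\geq1/120-6\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct a process $M^j$ which takes into account only the first $j$ wheels. Let $\nu(t)$ be the smallest $n\leq j$ with $a_n(t)=0$, and $\nu(t)=\infty$ if there is none. Consider the affine function $f(x)=(3-x)/18$. Let $V$ have density $f$ on $[-3,3]$ and let $W$ be a Brownian motion started at $0$ and stopped at $\pm1$, with $V,W,\Xi$ independent.

Draw $M^j_0$ from $R_{\nu(0)}(V,\cdot)$, where $R_\infty$ is the identity. Outside the finitely many pauses of level at most $j$, let $M^j$ have the same increments as $w_t:=W_{A^j_t}$. Now let $G$ be a pause of level $k\leq j$. If one of the first $k-1$ wheels is closed on $G$, then $M^j$ is constant on $G$. Otherwise, $M^j$ makes two transitions:
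\begin{enumerate}[label=(\arabic*)]
\item From its position $x$ at the beginning of $G$, it performs $R_k(x,\cdot)$. This happens during $G^1$ if $|x|\leq3r_k$, and during $G^2$ if $|x|>3r_k$.
\item From the resulting position $y$, it performs $S_{k,\nu'}(y,\cdot)$, where $\nu'\geq k$ is the value of $\nu$ at the end of $G$. This happens during $G^4$ if $|y|\leq3r_k$, and during $G^5$ if $|y|>3r_k$.
\end{enumerate}
On the rest of $G$, the process does not move. We now verify (i)--(v) for $M^j$, with $k,n\leq j$ in (ii)--(iv) and with constants independent of $j$.

Conditionally on $\Xi$, the process $M^j$ is a continuous martingale, and $|M^j-V|\leq1+6\eps\leq3/2$ by~\eqref{eq:small}. Its quadratic variation satisfies $d\langle M^j\rangle_t\leq dA^j_t+\gamma_t\,dt$, where $\|\gamma_t\|_q\leq c_q$ by Lemma~\ref{le:move} and the fact that $(2r_k)^2\leq\ell_k/5$. Thus, (i) follows from Lemma~\ref{le:clock} and the Burkholder--Davis--Gundy inequalities.

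The process $w$ moves only while $\nu=\infty$. By induction over the pauses, $M^j_t\in\Lambda_{\nu(t)}$ whenever $t$ is not in the interior of a pause of level at most $j$. If $a_n(t)=0$, then $\Lambda_{\nu(t)}\subseteq\Lambda_n$ and no transition takes place in a pause of level $k>n$; this gives~(a). In a pause of level $k<n$, a transition during $G^1$ or $G^4$ stays in $[-5r_k,5r_k]$, and a transition during $G^2$ or $G^5$ stays outside $[-r_k,r_k]$. Before, between and after the transitions, the process is in $\Lambda_n$. This gives (b) and (c).

Next, we compute the law of $M^j_t$ near the origin. Set $\kappa=\nu(t)$ if $t$ is not in the interior of a pause of level at most $j$, and $\kappa=\nu(t)\wedge k$ if $t\in G^3$ for a pause of level $k\leq j$. In both cases,
\begin{equation}\label{eq:law}
  P[M^j_t\in dx\,|\,\Xi,W]=f(x-w_t)\,\lambda_\kappa(dx)\quad\mbox{on }[-1,1].
\end{equation}
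Indeed, given $(\Xi,W)$, the variable $M^j_t$ arises from $V$ through finitely many roundings, spreadings and translations, and the translations occur only while $\nu=\infty$. By Lemma~\ref{le:kernels}, their composition maps the signed measure $f\lambda_\infty$ on $\R$ to $f(\cdot-w_t)\lambda_\kappa$. As it moves each point by at most $3/2$, the part of $f\lambda_\infty$ outside $[-3,3]$ does not contribute on $[-1,1]$, and~\eqref{eq:law} follows. Since $E[w_t\,|\,\Xi]=0$ and $f$ is affine, we deduce that
\[
  P[M^j_t\in dx\,|\,\Xi]=f(x)\,\lambda_\kappa(dx)\quad\mbox{on }[-1,1].
\]
This implies (ii), because $\nu(t)\wedge k$ depends only on the first $k-1$ wheels. In view of~\eqref{eq:latticeMass} and the bound $f\leq1/3$ on $[-3,3]$, it also implies~(iv).

To prove (v), let $F(t)=P[M^j_t>0\,|\,\Xi,W]$. A transition of level $k$ can change the sign only of points in $(-2r_k,2r_k)$. By~\eqref{eq:law} and~\eqref{eq:latticeMass}, the increment of $F$ over a pause of level $k\leq j$ is therefore at most $6r_k$ in absolute value. On an interval $[t,t']$ between two such pauses, or before the first or after the last one, we have
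\[
  F(t')-F(t)=\int_{w_t-w_{t'}}^0f(x-w_t)\,dx=\int_{w_t}^{w_{t'}}f(-z)\,dz.
\]
This is trivial if $\nu<\infty$ on the interval. Otherwise, it follows from~\eqref{eq:law} if $|w_{t'}-w_t|\leq1$, and by subdivision in general. We sum up and use that $w$ is constant on the pauses and $w_2=W_1$. Taking expectations,
\[
  P[M^j_2>0]-P[M^j_0>0]\geq E\Big[\frac{W_1}6+\frac{W_1^2}{36}\Big]-6\eps\geq\frac1{120}-6\eps,
\]
since $E[W_1^2]\geq P[|W_1|=1]\geq3/10$.

It remains to let $j\to\infty$. By~\eqref{eq:moments}, the bound $h\varphi(h)\leq\sqrt h$ for $h\leq1$ and Kolmogorov's criterion, $(\Xi,M^j)$ converges in law along a subsequence to some $(\Xi,M)$ with $M\in C[0,2]$. As the processes are uniformly bounded, (i) passes to the limit. So do (ii) and (iii), because functions of finitely many wheels are continuous in $\Xi$ and the sets in question are closed, the set $\Lambda_k$ being discrete. Property (iv) is an upper bound for an open set. Finally, almost surely some wheel is closed at time $0$, and likewise at time $2$. Hence $M_0\neq0\neq M_2$ a.s.\ by~(a), and (v) passes to the limit as well.
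\end{proof}

\section{Construction of the Planar Martingale}\label{se:planar}

The wheels are not martingales. In this section, we represent them by martingales which first record a position and later forget it. We then take a sequence of independent copies of the resulting system and apply Lemma~\ref{le:coding}.

We begin by extending $M$ to $[-2,4]$. The construction gives $E[M_0\,|\,\Xi]=E[V]=-1$. Let $M=-1$ on $[-2,-1]$. During $[-1,0]$, let $M$ perform the transition from $-1$ to the conditional law of $M_0$ given $\Xi$, and attach the path on $[0,2]$ conditionally independently given $(\Xi,M_0)$. During $[2,3]$, let $M$ perform $R_1(M_2,\cdot)$, and let it be constant afterwards. The extended process is a continuous martingale given $\Xi$. It is bounded by $5$, satisfies~\eqref{eq:moments} and lies in $\Lambda_1$ outside $[-1,3]$.

For $n\in\N$ and $0\leq i\leq T_n$, the \emph{register} $(n,i)$ consists of $L_n$ real processes $Z^{n,i,x}$, $x\in\Z/L_n\Z$, called its entries. To each entry we assign two compact intervals, its \emph{early} and its \emph{late window}. All windows are pairwise disjoint and placed as follows.
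\begin{enumerate}
\item Let $G$ be the $i$-th pause of level $n$, where $1\leq i\leq T_n$. The early windows of the register $(n,i)$ lie in the interior of the first half of $G^3$, and the late windows of the register $(n,i-1)$ lie in the interior of the second half of $G^3$.
\item The early windows of $(n,0)$ lie in $(-2,-1)$, and the late windows of $(n,T_n)$ lie in $(3,4)$.
\end{enumerate}
The entry $Z^{n,i,x}$ starts at $0$ and performs a single transition to a fair sign $\pm1$. It does so during its early window if $x=\theta_n+i\sigma_n$, and during its late window otherwise. The randomness used for these transitions is independent of $(\Xi,M)$; in particular, so are the final signs.

Thus, the register $(n,i)$ vanishes before its early windows. On the interval $[m_{n,i},m_{n,i+1}]$, it is constant and has exactly one nonzero entry, whose index is $\theta_n+i\sigma_n$. After its late windows, it consists of independent signs and carries no information about the wheel.

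We call $M$ together with all registers a \emph{block}, and we extend it constantly beyond $[-2,4]$. Note that its initial value is deterministic. Take independent blocks indexed by $l\in\N$, and run the $l$-th one in the affine time scale which maps
\[
  I_l=[1-2^{1-l},1-2^{-l}]
\]
onto $[-2,4]$. Let $Z=(Z^1,Z^2,\dots)$ be an enumeration of all coordinates of all blocks. These are continuous martingales on $[0,1]$ with values in $[-5,5]$, in the filtration generated by $Z$ and, from time $0$ on, all copies of $\Xi$.

Let $\cE$ be the set of all $(t,z)\in[0,1]\times[-5,5]^\N$ which satisfy the following constraints for each block, in the time scale of that block:
\begin{enumerate}
\item an entry of a register is in $\{0,\pm1\}$ unless $t$ is in one of its two windows,
\item the $M$-coordinate is in $\Lambda_1$ if $t\notin[-1,3]$,
\item the $M$-coordinate is in $\Lambda_n$ if $t$ is in the interior of $G^3$ for a pause $G$ of level $n$.
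\end{enumerate}
Each constraint imposes a closed condition on an open set of times, so that $\cE$ is compact. Moreover, $(t,Z_t)\in\cE$ for all $t$ almost surely.

Let $D_i=(\{0\}\cup\Lambda_n)\cap[-5,5]$, where $n$ is the level of the register containing $Z^i$, and $n=1$ if $Z^i$ is an $M$-coordinate. Each section $\cE_t$ is contained in one of the sets $E_i$ of Lemma~\ref{le:coding}. Indeed, if $t$ is in a window of $Z^i$, then $\cE_t\subseteq E_i$. If $t$ is in no window, then all entries are in $\{0,\pm1\}$ and all but at most one of the $M$-coordinates are in $\Lambda_1$.

By Lemma~\ref{le:move}, Proposition~\ref{pr:M} and the monotonicity of $\varphi$, there are numbers $K_i$ and constants $C_p$ independent of $i$ such that $Z^i$ satisfies~\eqref{eq:moments} with the constants $K_i$ and $K_iC_p$. We apply Lemma~\ref{le:coding} with $\eps_i=2^{-i}/K_i$ and define
\[
  X_t=\Phi(Z_t)=\sum_iZ^i_tv_i,\qquad t\in[0,1].
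\]
The series converges uniformly. Hence $X$ is a bounded continuous martingale, and it satisfies Theorem~\ref{th:main}(ii). Furthermore,
\begin{equation}\label{eq:homeo}
  (t,z)\mapsto(t,\Phi(z))\quad\mbox{is a homeomorphism from $\cE$ onto its image,}
\end{equation}
since this map is continuous and injective on the compact set $\cE$.

\section{Mimicking Markov Processes}\label{se:markov}

In this section, we prove Theorem~\ref{th:main}(i). Let $Y$ be a right-continuous Markov process which mimics $X$, with natural filtration $(\cF_t)$. For each $t$, we have $Y_t\in\Phi(\cE_t)$ a.s. Let $\hZ_t$ be the preimage of $Y_t$ in $\cE_t$, and $\hZ_t=0$ if there is none. Then $\hZ_t$ has the same law as $Z_t$ and generates the same $\sigma$-field as $Y_t$, up to nullsets.

We fix $l\in\N$ and use the time scale of the $l$-th block, so that $I_l$ becomes $[-2,4]$. The symbols $M,\xi_n,\sigma_n$, as well as pauses and registers, refer to that block. Let $\hM$ be the corresponding $M$-coordinate of $\hZ$. For $t\in[0,2]$, let $i\leq T_n$ be the largest index with $m_{n,i}\leq t$. The register $(n,i)$ of $\hZ_t$ a.s.\ has exactly one nonzero entry; we denote its index by $\hxi_n(t)$ and set $\ha_n(t)=\1_{O_n}(\hxi_n(t))$. Finally, let
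\[
  \Gamma=\Gamma_l=\{Y\mbox{ is continuous on }I_l\}.
\]

\begin{lemma}\label{le:paths}
The following hold almost surely on $\Gamma$. The path of $\hZ$ is continuous on $[-2,4]$, and the coordinates of the other blocks are constant there. Each entry of a register is constant on every interval which does not meet its windows, and $\hM$ is constant on $G^3$ for every pause $G$. The assertions of Proposition~\ref{pr:M}\textup{(iii)} hold for $(\hM,\ha_n)$, simultaneously for all $n$ and $t$.
\end{lemma}

\begin{proof}
Almost surely, $(t,Y_t)$ is in the compact image of $\cE$ for a dense set of times. On $\Gamma$, this extends to all $t\in[-2,4]$, so that $(t,\hZ_t)$ is a continuous path in $\cE$ by~\eqref{eq:homeo}. The claims about constancy follow because a continuous function with values in a finite set is constant on intervals. In particular, $\hxi_n$ is well defined on $[0,2]$ and changes only at the midpoints of the pauses of level $n$. For fixed $t$, the assertions of Proposition~\ref{pr:M}(iii) depend only on the law of $Z_t$. Each of them is a closed condition on a finite union of nondegenerate intervals on which $\ha_n$ is constant. Hence, they extend from rational times to all times.
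\end{proof}

The next lemma shows that $Y$ cannot remember the direction of a wheel. It is the main use of the Markov property.

\begin{lemma}\label{le:closed}
Almost surely on $\Gamma$, the following holds. If $J\subseteq[0,2]$ is a nondegenerate interval on which $|\hM|\leq1$, then there are infinitely many $n$ such that $\ha_n=0$ on all of $J$.
\end{lemma}

\begin{proof}
Fix $n$ and $1\leq i\leq T_n$. Let $G$ be the $i$-th pause of level $n$, let $u=u_i$ be the left endpoint of $G^3$ and let $m=m_{n,i}$. We first show that
\begin{equation}\label{eq:hidden}
  P[Z_u\in H,\,\sigma_n=e]=\tfrac12P[Z_u\in H],\qquad e=\pm1,
\end{equation}
for every Borel set $H$ on which the $M$-coordinate is in $[-1,1]$. At time $u$, exactly one register of each level $k$ is between its early and late windows, and it displays $\xi_k(u)$. The earlier registers consist of their final signs and the later ones vanish. Thus, the registers at time $u$ are a function of $(\xi_k(u))_k$ and the final signs. These signs and the other blocks are independent of $(\Xi,M)$. By Proposition~\ref{pr:M}(ii), it follows that $P[Z_u\in H\,|\,\Xi]$ is a function of $(\xi_k(u))_k$. As this sequence is independent of $\sigma_n$, we obtain~\eqref{eq:hidden}.

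Let $\Pi$ be the map which sets the register $(n,i)$ to zero; then $Z_u=\Pi Z_m$. Let $B_e$ be the set of all $z$ in which the registers $(n,i-1)$ and $(n,i)$ each have exactly one nonzero entry, with indices of the form $x$ and $x+e$. Then $\{Z_m\in B_e\}=\{\sigma_n=e\}$. Consider the disjoint events
\[
  A_i^e=\{\hZ_u=\Pi\hZ_m,\ \hZ_m\in B_e\},\qquad e=\pm1.
\]
Using only the marginals at the times $m$ and $u$, we deduce from~\eqref{eq:hidden} that
\[
  P[\hZ_u\in H,\,A^e_i]\leq P[\Pi Z_m\in H,\,Z_m\in B_e]=\tfrac12P[\hZ_u\in H].
\]
The Markov property at time $u$ now yields
\begin{equation}\label{eq:half}
  P[A^e_i\,|\,\cF_{u_i}]\leq\tfrac12\quad\mbox{a.s.\ on }\{|\hM_{u_i}|\leq1\},\qquad e=\pm1.
\end{equation}
For $0\leq i\leq T_n$, define
\[
  \Sigma_i=\sum_{j=1}^i\1_{\{|\hM_{u_j}|\leq1\}}\big(\1_{A^{+1}_j}-\1_{A^{-1}_j}\big),\qquad \Omega_i=\bigcap_{j=1}^i\big(A^{+1}_j\cup A^{-1}_j\big).
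\]
By~\eqref{eq:half}, we have $E[\Sigma_i^2\1_{\Omega_i}\,|\,\cF_{u_i}]\leq\Sigma_{i-1}^2\1_{\Omega_{i-1}}+1$. Hence $\Sigma_i^2\1_{\Omega_i}+T_n-i$ is a nonnegative supermartingale in the filtration $(\cF_{m_{n,i}})_i$. The maximal inequality and~\eqref{eq:parameters} give
\begin{equation}\label{eq:diffusive}
  P\Big[\Omega_{T_n}\cap\Big\{\max_i|\Sigma_i|\geq\frac{L_n}{16}\Big\}\Big]\leq\frac{256\,T_n}{L_n^2}=\frac{256}{p_nL_n}\leq2^{-n}.
\end{equation}

Almost surely, $\hZ_m\in B_{+1}\cup B_{-1}$ and the register $(n,i)$ of $\hZ_u$ vanishes. On $\Gamma$, all other coordinates are constant on $[u,m]$ by Lemma~\ref{le:paths}. Thus $\Omega_{T_n}$ holds a.s.\ on $\Gamma$, and the step of $\hxi_n$ at time $m_{n,i}$ equals $\Sigma_i-\Sigma_{i-1}$ whenever $|\hM_{m_{n,i}}|\leq1$. By~\eqref{eq:diffusive} and the Borel--Cantelli lemma, the following holds a.s.\ on $\Gamma$ for all large $n$: on any interval $J$ as in the statement, any two values of $\hxi_n$ have distance less than $L_n/8$ in the cycle $\Z/L_n\Z$.

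On the other hand, for each rational $q\in[0,2]$, the variables $\hxi_n(q)$ are independent and uniform, since $\hZ_q$ has the law of $Z_q$. At least a quarter of the points of the cycle have distance at least $L_n/8$ from $O_n$. Almost surely, $\hxi_n(q)$ is such a point for infinitely many $n$. Choosing $q\in J$ completes the proof.
\end{proof}

\begin{lemma}\label{le:zeros}
Almost surely on $\Gamma$, the following holds. If $\hM$ has a zero in $[0,2]$, then there is a pause $G$, of some level $k$, such that $|\hM|\leq5r_k$ at the left endpoint of $G^1$ or $G^4$.
\end{lemma}

\begin{proof}
Let $\hM_t=0$. By continuity and Lemma~\ref{le:closed}, we have $\ha_n(t)=0$ for infinitely many $n$. Lemma~\ref{le:paths} allows us to apply (a)--(c) of Proposition~\ref{pr:M}(iii). As $0\notin\Lambda_n$, we see from (a) that $t$ lies in a pause $G$, say of level $k$. Choose $n>k$ with $\ha_n(t)=0$; then $\ha_n=0$ on all of $G$. By (c), the time $t$ lies in $G^1$ or $G^4$. By (b), the continuous path $\hM$ maps that interval into $\Lambda_n\cup[-5r_k,5r_k]$, and the connected component of the origin in this set is $[-5r_k,5r_k]$.
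\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Only (i) remains to be shown. Let $\Pi_0$ be the map which resets the $l$-th block to its deterministic initial value. For $t\in[-2,4]$, we have $\Pi_0Z_t=Z_{-2}$, and this variable is independent of $M_t$. By Lemma~\ref{le:paths}, we also have $\Pi_0\hZ_t=\hZ_{-2}$ a.s.\ on $\Gamma$. For Borel sets $H$ and $B$, it follows that
\[
  P[\Gamma,\,\hZ_{-2}\in H,\,\hM_t\in B]\leq P[\Pi_0Z_t\in H,\,M_t\in B]=P[\hZ_{-2}\in H]\,P[M_t\in B].
\]
By the Markov property at the initial time of the block,
\begin{equation}\label{eq:domination}
  P[\Gamma,\,\hM_t\in B\,|\,\cF_{-2}]\leq P[M_t\in B]\quad\mbox{a.s.}
\end{equation}
On $\Gamma$, either $\hM_0>0$, or $\hM_2\leq0$, or $\hM$ has a zero in $[0,2]$. We cover the last event as in Lemma~\ref{le:zeros} and apply~\eqref{eq:domination} to each of the resulting events. Using Proposition~\ref{pr:M}(iv),(v) and~\eqref{eq:small}, we obtain
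\begin{align*}
  P[\Gamma\,|\,\cF_{-2}]&\leq P[M_0>0]+P[M_2\leq0]+\sum_k2T_k\cdot8r_k\\
  &\leq1-\frac1{120}+22\eps\leq\frac{199}{200}.
\end{align*}
This holds for every block $l$, and $\Gamma_1,\dots,\Gamma_{l-1}$ are determined by the path of $Y$ up to the initial time of that block. Therefore,
\[
  P[Y\mbox{ is continuous on }[0,1]]\leq P[\Gamma_1\cap\dots\cap\Gamma_l]\leq(199/200)^l
\]
for all $l$, and the left-hand side vanishes.
\end{proof}

\section{Right-Continuous Filtrations and the Real Line}\label{se:complements}

For Theorem~\ref{th:germ}, we follow the idea of \cite{PRS.22} to force a nontrivial event into $\cF_{0+}$. Instead of keeping this event visible through the choice of a subspace, we hand it on from one coordinate to the next.

\begin{proof}[Proof of Theorem~\ref{th:germ}]
Let $\beta$ be uniform on $\{0,1\}$ and let $J_k=[4^{-k},2\cdot4^{-k}]$ for $k\in\N$. For $i\in\N$, let $Z^i$ start at $0$ and perform a single transition to a fair sign, during $J_{2i+2}$ if $\beta=1$ and during $J_{2i-1}$ if $\beta=0$. We call these two intervals the windows of $Z^i$; the windows of different coordinates are disjoint. Let $\Phi$ be given by Lemma~\ref{le:coding} with $D_i=\{0,\pm1\}$. Then $X=\Phi(Z)$ is a bounded continuous martingale with $X_0=0$ and absolutely continuous quadratic variation. At the right endpoint $q_i$ of $J_{2i+2}$, we have
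\begin{equation}\label{eq:relay}
  |Z^i_{q_i}|=|Z^{i+1}_{q_i}|=\beta.
\end{equation}

Let $Y$ be a martingale which mimics $X$. If $t$ is not in the interior of a window, then a.s.\ $Y_t=\Phi(\hZ_t)$ for a unique $\hZ_t\in\{0,\pm1\}^\N$, which has the law of $Z_t$. Recall that a square-integrable martingale with the same law at two times a.s.\ takes the same value at these times. Hence $\hZ$ does not change between consecutive windows. On a window of $Z^i$, the martingale $\det(v_i,Y)$ has a constant law. By Lemma~\ref{le:coding}, each $\hZ^j$ with $j\neq i$ therefore takes the same value at both ends of that window.

The interval $(q_{i+1},q_i]$ contains just two windows, neither of which belongs to $Z^{i+1}$. Together with~\eqref{eq:relay}, this shows that
\[
  |\hZ^{i+1}_{q_{i+1}}|=|\hZ^{i+1}_{q_i}|=|\hZ^i_{q_i}|\quad\mbox{a.s.}
\]
As $q_i\to0$, the nonconstant variable $|\hZ^1_{q_1}|$ is a.s.\ equal to an $\cF_{0+}$-measurable one. If $Y$ were $\F_+$-Markov, it would also be independent of $\cF_{0+}$, because $Y_0=0$. This is impossible.
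\end{proof}

For Proposition~\ref{pr:line}, we use the following result \cite[Theorem~1.3]{Lowther.08}. If a real martingale indexed by $\R_+$ is continuous in probability, then it is mimicked by a c\`adl\`ag strong Markov martingale $Y$ which is \emph{almost continuous}. This means that $Y$ is continuous in probability and that for an independent copy $Y'$ and all $s<t$,
\begin{equation}\label{eq:almostCont}
  P[Y_s<Y'_s,\ Y_t>Y'_t,\ Y_u\neq Y'_u\mbox{ for all }u\in(s,t)]=0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:line}]
Let $X$ be a real continuous martingale, extended constantly after time $1$, and let $Y$ be as above. It suffices to show, for fixed rationals $a<b$, that a.s.\ $Y$ never jumps across $[a,b]$. Consider the closed set
\[
  N=\{t\geq0\,|\,P[a<X_t<b]=0\}.
\]

Suppose that with positive probability, $Y$ jumps across $[a,b]$ at a time $T\notin N$; we choose $T$ as a measurable function of $Y$. Given $Y$, the independent copy $Y'$ is a.s.\ continuous at $T$, and $Y'_T\in(a,b)$ with positive probability. In that case, $Y-Y'$ changes its sign at $T$ and has no zero in a neighborhood of $T$. This contradicts~\eqref{eq:almostCont} for some rationals $s<t$, possibly with $Y$ and $Y'$ exchanged.

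It remains to treat the times in $N$. Let $x=(a+b)/2$. By the Meyer--Tanaka formula \cite[Section~IV.7]{Protter.05},
\[
  (Y_t-x)^+=(Y_0-x)^++\int_0^t\1_{\{Y_{u-}>x\}}\,dY_u+K^Y_t,
\]
where $K^Y$ is increasing and jumps whenever $Y$ jumps across $[a,b]$. Localization shows that $E[K^Y_t]=E[(Y_t-x)^+]-E[(Y_0-x)^+]$. The same holds for $X$, so that the random measures $dK^X$ and $dK^Y$ have the same mean. Now $K^X$ is half of the local time of $X$ at $x$, and hence $dK^X$ is carried by $\{X=x\}$. Almost surely, $X\notin(a,b)$ on a countable dense subset of $N$ and thus, by continuity, on all of $N$. It follows that $E[\int_NdK^Y]=E[\int_NdK^X]=0$, and so $Y$ does not jump across $[a,b]$ at any time in $N$.
\end{proof}

\end{document}
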